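\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Non-invariant metrics on K\"ahler $C$-spaces]{Quadratic bisectional
curvature of non-invariant metrics on K\"ahler $C$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Tam determined the K\"ahler $C$-spaces with $b_2=1$ whose standard
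metric has nonnegative or positive quadratic bisectional curvature. We extend
their criteria to all K\"ahler metrics in the standard class whose volume form
is at most $1+\delta$ times the standard one, for some $\delta>0$. For the
classical spaces which are not Hermitian symmetric, we find the optimal lower
bound for the quadratic bisectional curvature among these metrics, and show that
only the standard metric attains it, up to automorphisms. This proves a local
form of the rigidity conjecture of Li-Wu-Zheng on all the borderline spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $N\ge2$.
Denote by $\kappa(\omega)$ the largest constant $\kappa$ such that
\begin{equation}\label{e-kappa}
\frac12\sum_{i,j}R_{i\bar ij\bar j}(\xi_i-\xi_j)^2\ge
\kappa\sum_i\Big(\xi_i-\frac1N\sum_j\xi_j\Big)^2
\end{equation}
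at all points, in all unitary frames, and for all real $\xi_1,\dots,\xi_N$. The
metric has \emph{nonnegative quadratic bisectional curvature}, written $QB\ge0$,
if $\kappa(\omega)\ge0$. It has $QB>0$ if $\kappa(\omega)>0$.

The left side of \eqref{e-kappa} is the curvature term in the Bochner formula
for real $(1,1)$ forms \cite{BG}. The condition $QB\ge0$ was singled out by
Wu-Yau-Zheng \cite{WYZ}. It is weaker than nonnegativity of the orthogonal
bisectional curvature, which forces a simply connected $M$ to be biholomorphic
to a Hermitian symmetric space \cite{Mok,Chen,GZ}. Li-Wu-Zheng \cite{LWZ} found a
non-symmetric example with $QB\ge0$ among the K\"ahler $C$-spaces, that is, the
compact simply connected homogeneous K\"ahler manifolds. A K\"ahler $C$-space
with $b_2=1$ has only one invariant K\"ahler metric up to scale. It is Einstein,
and we call it the \emph{standard metric} $\omega_0$. The following was proposed
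in \cite{LWZ}.

\begin{conj}\label{conj}\
\begin{itemize}
\item[(1)] On each K\"ahler $C$-space with $b_2=1$, $\omega_0$ has $QB\ge0$.
\item[(2)] No other compact simply connected complex manifold carries an
irreducible K\"ahler metric with $QB\ge0$.
\item[(3)] Except on projective space, such a metric is isometric to a multiple
of $\omega_0$.
\end{itemize}
\end{conj}

Chau-Tam \cite{CT} determined when (1) holds. The classical spaces which are not
Hermitian symmetric are listed below, see \cite{Itoh}, together with three
numbers $\ve$, $m$, $\kappa_1$ which we use throughout.
\begin{equation}\label{e-table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
M&\ve&m&\kappa_1=m-\frac12(p+3\ve)\\ \hline
(B_n,\alpha_p),\ 1<p<n&1&2n+1-2p&\frac12(4n-5p-1)\\
(C_n,\alpha_p),\ 1<p<n&-1&2n-2p&\frac12(4n-5p+3)\\
(D_n,\alpha_p),\ 1<p<n-1&1&2n-2p&\frac12(4n-5p-3)
\end{array}
\end{equation}
By \cite[Theorem 1.1]{CT}, $\omega_0$ has $QB\ge0$ exactly when $\kappa_1\ge0$,
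and $QB>0$ exactly when $\kappa_1>0$. By \cite[Theorem 1.2]{CT}, whose proof uses
a computer, $\kappa(\omega_0)>0$ on
\begin{gather*}
(G_2,\alpha_2),\quad (F_4,\alpha_p)_{p=1,2,4},\quad (E_6,\alpha_p)_{p=2,3,5},\\
(E_7,\alpha_p)_{p=1,2,5},\quad (E_8,\alpha_p)_{p=1,2,8},
\end{gather*}
and $\kappa(\omega_0)<0$ on the other non-symmetric exceptional spaces. As they
observed, (3) fails whenever $\kappa(\omega_0)>0$, because $QB>0$ is an open
condition. We call the spaces with $\kappa_1=0$ \emph{borderline}. They form
three infinite series, beginning with $(B_4,\alpha_3)$, $(C_8,\alpha_7)$ and
$(D_7,\alpha_5)$. Later work has dealt with related curvatures of invariant
metrics, see \cite{NWZ,NZ,JZ,LP}.

A curvature inequality cannot be averaged over a group. So the results of
\cite{CT} leave open whether a non-invariant metric can do better than
$\omega_0$, and they do not decide (3) on the borderline spaces. These are the
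questions we study. Since $b_2=1$, every K\"ahler metric can be scaled into the
class $[\omega_0]$. For $\delta>0$ let
\[
\cV_\delta=\{\omega\in[\omega_0]\ :\ \omega\text{ is K\"ahler and }
\omega^N\le(1+\delta)\,\omega_0^N\}.
\]
By Yau's theorem \cite{Yau}, every smooth volume form with the right total mass
and this upper bound comes from a metric in $\cV_\delta$. In particular, the
metrics in $\cV_\delta$ are not uniformly equivalent to $\omega_0$.

For the spaces \eqref{e-table} we normalize $\omega_0$ by
$\Ric(\omega_0)=\mu\omega_0$ with $\mu=m+p-\ve$, and we put
\[
\kappa_2=\frac14\Big(2m+3p-\ve-\sqrt{4m(m-\ve)+(p-\ve)^2}\Big).
\]
The square root is less than $(2m-\ve)+(p-\ve)$, so $\kappa_2>0$. Our main result
is the following.

\begin{thm}\label{t-classical}
Let $M$ be one of the spaces \eqref{e-table}. There is $\delta>0$ such that every
$\omega\in\cV_\delta$ satisfies
\[
\kappa(\omega)\le\kappa(\omega_0)=\min\{\kappa_1,\kappa_2\}.
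\]
Equality holds if and only if $\omega=\gamma^*\omega_0$ for a holomorphic
automorphism $\gamma$ of $M$.
\end{thm}

The next theorem includes the exceptional spaces.

\begin{thm}\label{t-all}
Let $M$ be a K\"ahler $C$-space with $b_2=1$ which is not Hermitian symmetric.
There is $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] $\cV_\delta$ contains a metric with $QB\ge0$ if and only if $\omega_0$
has $QB\ge0$. The same holds for $QB>0$.
\item[(ii)] If $M$ is borderline, every metric in $\cV_\delta$ with $QB\ge0$ is
the pullback of $\omega_0$ by a holomorphic automorphism.
\item[(iii)] If $\omega_0$ does not have $QB\ge0$, then neither does any K\"ahler
metric $\omega_0+\ddb\phi$ with $\sup|\phi|\le\delta$.
\end{itemize}
\end{thm}

Thus, among the non-symmetric spaces on which $\omega_0$ has $QB\ge0$,
Conjecture \ref{conj}(3) holds near $\omega_0$ precisely for the borderline ones.
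Part (iii) comes from a general fact. It resembles Gromov's theorem
\cite{Gromov} on scalar curvature under uniform convergence of metrics, but here
only the potentials are assumed to converge.

\begin{thm}\label{t-limit}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $N\ge3$. If
$\omega_\nu=\omega+\ddb\phi_\nu$ are K\"ahler metrics and $\phi_\nu\to0$
uniformly, then $\limsup_\nu\kappa(\omega_\nu)\le\kappa(\omega)$.
\end{thm}

One would like to have Theorem \ref{t-classical} for all K\"ahler metrics in
$[\omega_0]$. We have not been able to prove or disprove this, and our $\delta$
is not explicit. In particular we do not know whether some K\"ahler $C$-space
with $b_2=1$ has no metric at all with $QB\ge0$. Without a condition on the
volume form we can prove the following.

\begin{thm}\label{t-global}
Let $M$ be one of the spaces \eqref{e-table} and let $\omega\in[\omega_0]$ be any
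K\"ahler metric.
\begin{itemize}
\item[(i)] $\kappa(\omega)\le\frac{N}{N-p}(m-1-\ve)$.
\item[(ii)] If $\omega$ is invariant under the standard subgroup $SO(2p+2)$ when
$\ve=1$, or $Sp(p+1)$ when $\ve=-1$, then $\kappa(\omega)\le\kappa_1$.
\end{itemize}
\end{thm}

Here is the idea of the proof of Theorem \ref{t-classical}. We first diagonalize
the curvature operator of $\omega_0$. The eigenvalue which gives $\kappa_1$
already occurs in \cite{CT}. We then sum the quadratic bisectional curvature over
its lowest eigenspace and linearize this sum in the K\"ahler potential. The
result is minus a nonnegative fourth order operator, similar to the Lichnerowicz
operator for the scalar curvature, see \cite[Chapter 4]{Sz}. On the borderline
spaces this operator is not elliptic: it controls derivatives of the metric only
along a bracket generating subbundle. The nonlinear terms turn out to involve the
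same derivatives and no others, and this gives rigidity among metrics uniformly
close to $\omega_0$. Finally, a lower bound for $\kappa$ bounds the Ricci
curvature by the scalar curvature, which lets us pass from the volume form to the
metric. For this step we use the Aubin-Yau inequality, Ko{\l}odziej's stability
theorem, and a minimum principle for the volume ratio of the kind used by
Chen-Cheng \cite{CC}; see also \cite{CL}.

In \S\ref{s-basic} we collect curvature formulae and a priori estimates.
Theorems \ref{t-classical} and \ref{t-global} are proved in \S\ref{s-classical},
and Theorems \ref{t-limit} and \ref{t-all} in \S\ref{s-exceptional}.

\section{Basic facts}\label{s-basic}

We write $T=T^{1,0}M$, $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$,
$R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma_{ik}^l$ and $S=g^{i\bar j}R_{i\bar j}$.
For $A,B\in\End T$ let
\[
F(A,B)=R_i{}^j{}_k{}^lA^i_jB^k_l=\tr(\cR(A)B).
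\]
This defines the curvature operator $\cR$. We also put
\begin{equation}\label{e-Q}
Q(A)=F(A^2,I)-F(A,A)
=\tfrac12R_i{}^j{}_k{}^l\big[(A\otimes I-I\otimes A)^2\big]^{ik}_{jl}.
\end{equation}
If $A$ is Hermitian with eigenvalues $\xi_i$, then $Q(A)$ is the left side of
\eqref{e-kappa} in an eigenframe. Hence $\kappa(\omega)$ is the least eigenvalue
of $Q$ on trace free Hermitian endomorphisms, minimized over $M$; compare
\cite[\S2.2]{CT}. The trace free part of $A$ is denoted by $A^\circ$. The letters
$c,C$ denote positive constants which may change from line to line.

\subsection{The classical spaces and curvature formulae}

Let $M$ be one of the spaces \eqref{e-table}. Then $p\ge2$ and $m\ge2$, and
$m\ge3$ if $\ve=1$. Let $J$ be the $m\times m$ identity matrix if $\ve=1$, and a
direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
if $\ve=-1$. Give $V=\C^p\oplus\C^m\oplus\C^p$ its usual Hermitian product and the
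bilinear form
\[
\big((s,w,z),(s',w',z')\big)\mapsto s^tz'+\ve z^ts'+w^tJw'.
\]
Then $M$ is the manifold of isotropic $p$-planes in $V$. It is homogeneous under
the identity component $K$ of the group preserving both forms. We take for
$\omega_0$ the metric induced by the Pl\"ucker embedding. We will see in
\S\ref{s-standard} that this agrees with the normalization in \S\ref{intro}.

Near $o=\C^p\oplus0\oplus0$, a $p$-plane is the graph of a map
$(X,Z):\C^p\to\C^m\oplus\C^p$. It is isotropic when $Z+\ve Z^t+X^tJX=0$, that is,
when
\[
Z=Y-\tfrac12X^tJX,\qquad Y^t=-\ve Y.
\]
Thus $(X,Y)$ are coordinates, and $T_o=\fm_1\oplus\fm_2$, where
\[
\fm_1=\C^m\otimes\C^p,\qquad \fm_2=\{Y\in\C^p\otimes\C^p:Y^t=-\ve Y\}.
\]
The isotropy group is $L\times U(p)$, with $L=SO(m)$ or $Sp(m/2)$. It acts by
$(X,Y)\mapsto(lXu^t,uYu^t)$. The center of $U(p)$ has weight $k$ on $\fm_k$. Let
$T_1\subset T$ be the invariant subbundle with fiber $\fm_1$.

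\begin{lma}\label{l-invariant}\
\begin{itemize}
\item[(a)] The bundles $T$, $S^2T$ and $\Hom(T,S^2T)$ have no nonzero
$K$-invariant sections.
\item[(b)] $T_1$ is holomorphic, and its sections together with their brackets
span $T$.
\end{itemize}
\end{lma}

\begin{proof}
(a) The first two cases follow from the weights of the center. For the same
reason, an equivariant map $T_o\to S^2T_o$ vanishes on $\fm_1$ and sends $\fm_2$
into $S^2\fm_1$. Its image is fixed by $L$. Since $\C^m$ is irreducible, the
$L$-fixed vectors in $\C^m\otimes\C^m$ are the multiples of $J$. So the $L$-fixed
vectors in $S^2\fm_1$ form the irreducible $U(p)$-module $\{Y:Y^t=\ve Y\}$. The
module $\fm_2$ is irreducible of a different dimension, so the map is zero.

(b) The fiber of $T_1$ at a plane $\Sigma$ is $\Hom(\Sigma,\Sigma^\perp/\Sigma)$,
where $\perp$ refers to the bilinear form. In our coordinates $T_1$ is therefore
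given by $2\,dY=dX^tJX-X^tJ\,dX$. The two sections on which $dX$ takes constant
values $a$ and $a'$ have bracket $a'^tJa-a^tJa'\in\fm_2$. These elements span
$\fm_2$.
\end{proof}

Regard $T_o$ as a subspace of $\C^{m+p}\otimes\C^p$, with orthogonal projection
$\Pi$, and extend endomorphisms of $T_o$ by zero. Let $\tr_1$ and $\tr_2$ be the
partial traces over the first and second factor. Let $A_{11}\in\End\fm_1$ be the
compression of $A$ to $\fm_1$. For $B\in\End\C^m$ and $D\in\End\C^p$ put
$B^\tau=J^{-1}B^tJ$ and $(B\otimes D)^\tau=B^\tau\otimes D$, and extend $\tau$
linearly to $\End\fm_1$.

\begin{prop}\label{p-curvature}
The curvature operator of $\omega_0$ at $o$ is
\[
\cR(A)=\Pi\,(I\otimes\tr_1A+\tr_2A\otimes I)\,\Pi
-\tfrac12(\tr_2A_{11})^\tau\otimes I-\tfrac\ve2A_{11}^\tau .
\]
\end{prop}

\begin{proof}
A potential for $\omega_0$ is $\log\det(I+X^*X+Z^*Z)$. Let
$U=\left(\begin{smallmatrix}X\\Y\end{smallmatrix}\right)$. The matrices $Y$ and
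$X^tJX$ have opposite symmetry, so they are orthogonal, and the potential equals
\[
|U|^2+\tfrac14|X^tJX|^2-\tfrac12\tr\big((U^*U)^2\big)+O(|U|^5).
\]
Hence $R(U,\bar U,U,\bar U)=2\tr((U^*U)^2)-|X^tJX|^2$. Replace $U$ by $U+tU'$ and
take the coefficient of $|t|^2$. This gives
\begin{align*}
R(U,\bar U,U',\bar U')={}&\tr(U^*UU'^*U')+\tr(UU^*U'U'^*)\\
&-\tfrac12|X^tJX'|^2-\tfrac12\operatorname{Re}\langle X^tJX',X'^tJX\rangle .
\end{align*}
Let $A=\langle\cdot,U\rangle U$ and $A'=\langle\cdot,U'\rangle U'$. The left side
is $F(A,A')$. Using $J=\ve J^{-1}$, the right side is, term by term,
\begin{align*}
&\tr(\tr_1A\,\tr_1A')+\tr(\tr_2A\,\tr_2A')\\
&\qquad-\tfrac12\tr\big((\tr_2A_{11})^\tau\tr_2A'_{11}\big)
-\tfrac\ve2\tr(A_{11}^\tau A'_{11}).
\end{align*}
Such endomorphisms span $\End T_o$, and the formula follows.
\end{proof}

We also need the variation of curvature. Let $g_0$ be a K\"ahler metric with
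connection $\nabla$ and curvature $R$. Let $g=g_0+h$ with
$h_{i\bar j}=\phi_{i\bar j}$, and write $\phi_{ik}=\nabla_i\nabla_k\phi$. The
Christoffel symbols of $g$ and $g_0$ differ by $g^{l\bar s}\nabla_ih_{k\bar s}$, so
\begin{equation}\label{e-difference}
R(g)_{i\bar jk}{}^l=R_{i\bar jk}{}^l
-\nabla_{\bar j}\big(g^{l\bar s}\nabla_ih_{k\bar s}\big).
\end{equation}

\begin{lma}\label{l-variation}
In a $g_0$-unitary frame, the part of $R(g)_i{}^j{}_k{}^l$ which is linear in
$\phi$ equals
$-\nabla_{\bar j}\nabla_{\bar l}\phi_{ik}+\phi_r\nabla_{\bar j}R_{i\bar lk\bar r}$.
\end{lma}

\begin{proof}
We have
$\nabla_i\phi_{k\bar l}=\nabla_{\bar l}\phi_{ik}-R_{i\bar lk\bar r}\phi_r$.
So the linear part of \eqref{e-difference} is the stated expression plus
$R_{i\bar lk\bar r}\phi_{r\bar j}$. Raising the index $\bar j$ with $g$ contributes
$-R_{i\bar rk\bar l}\phi_{r\bar j}$, which cancels this extra term.
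\end{proof}

\subsection{Lower bounds for $QB$}

In this subsection $(M,\omega)$ is any compact K\"ahler manifold with $N\ge3$.

\begin{lma}\label{l-ricci}
If $\kappa(\omega)\ge\kappa$, then $S\ge-C$ and $\Ric\le(3S+C)\omega$, where $C$
depends only on $N$ and $\kappa$.
\end{lma}

\begin{proof}
The statement is algebraic. The tensor
$g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$ has $Q(A)=N|A^\circ|^2$. After
subtracting a multiple of it, we may assume $\kappa=0$. Let $E_{ik}$ be the matrix
units of a unitary frame. Adding the inequalities $Q\ge0$ for $E_{ik}+E_{ki}$ and
for $\sqrt{-1}(E_{ik}-E_{ki})$ gives
\[
R_{i\bar i}+R_{k\bar k}\ge2R_{i\bar ik\bar k}
\]
for all $i,k$, including $i=k$. Summing over $k$ gives
$(N-2)R_{i\bar i}+S\ge0$, and summing this over $i$ gives $S\ge0$. Finally,
$R_{i\bar i}=S-\sum_{k\ne i}R_{k\bar k}\le S+\frac{N-1}{N-2}S\le3S$.
\end{proof}

\begin{lma}\label{l-estimates}
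Let $\omega_\nu=\omega+\ddb\phi_\nu$ be K\"ahler metrics such that $\phi_\nu\to0$
uniformly and $\kappa(\omega_\nu)$ is bounded below. Write
$\omega_\nu^N=e^{u_\nu}\omega^N$. Then, with $C$ independent of $\nu$:
\begin{itemize}
\item[(a)] $\inf u_\nu\to0$, $\omega_\nu\to\omega$ in measure, and
$\omega_\nu^k\to\omega^k$ in $L^1$ for $1\le k\le N$.
\item[(b)] $C^{-1}\omega\le\omega_\nu\le C\omega$ on $\{u_\nu\le1\}$, and
$\int_{\{u_\nu<1\}}|\partial u_\nu|^2\omega^N\le C$.
\item[(c)] If also $\sup u_\nu\to0$, then $\omega_\nu\to\omega$ uniformly.
\end{itemize}
\end{lma}

\begin{proof}
A subscript $\nu$ refers to $\omega_\nu$. Let $\lambda_i$ be the eigenvalues of
$\omega_\nu$ with respect to $\omega$, so that $\tr_\nu\omega=\sum\lambda_i^{-1}$
and $u_\nu=\sum\log\lambda_i$. Choose $a_\nu\to\infty$ with
$a_\nu\sup|\phi_\nu|\to0$. We have $\Delta_\nu\phi_\nu=N-\tr_\nu\omega$, and by
Lemma \ref{l-ricci},
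\begin{equation}\label{e-u}
\Delta_\nu u_\nu=\tr_\nu\Ric(\omega)-S_\nu\le C+C\tr_\nu\omega .
\end{equation}

(a) At a minimum point of $u_\nu+a_\nu\phi_\nu$ we get, for large $\nu$,
\begin{equation}\label{e-trace}
\tr_\nu\omega\le\frac{a_\nu N+C}{a_\nu-C}=N+o(1).
\end{equation}
By the inequality of arithmetic and geometric means, $u_\nu\ge-o(1)$ at that
point, and hence everywhere. Also $\inf u_\nu\le0$, since the total volumes agree.
Next,
\[
\int\sum_i(\lambda_i-1-\log\lambda_i)\,\omega^N=-\int u_\nu\,\omega^N\le o(1),
\]
so $\omega_\nu\to\omega$ in measure. The positive functions
$\omega_\nu^k\wedge\omega^{N-k}/\omega^N$ have mean $1$ and tend to $1$ in measure,
so they tend to $1$ in $L^1$. They dominate the coefficients of $\omega_\nu^k$.
Therefore $\omega_\nu^k\to\omega^k$ in $L^1$.

(b) The Aubin-Yau inequality, see \cite{Yau} or \cite[Chapter 3]{Sz}, states that
\[
\Delta_\nu\log\tr_\omega\omega_\nu\ge
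-\frac{\tr_\omega\Ric(\omega_\nu)}{\tr_\omega\omega_\nu}-C\tr_\nu\omega .
\]
By Lemma \ref{l-ricci} the first term on the right is at least $-3S_\nu-C$. Put
\[
v_\nu=\log\tr_\omega\omega_\nu-3u_\nu-a_\nu\phi_\nu .
\]
By the equality in \eqref{e-u} the scalar curvature cancels, and
\[
\Delta_\nu v_\nu\ge(a_\nu-C)\tr_\nu\omega-a_\nu N-C.
\]
So \eqref{e-trace} holds at a maximum point of $v_\nu$. Since
$\tr_\omega\omega_\nu\le e^{u_\nu}(\tr_\nu\omega)^{N-1}$, we have
$v_\nu\le C-2u_\nu\le C$ there. Hence $\tr_\omega\omega_\nu\le Ce^{3u_\nu}$
everywhere. Together with $u_\nu\ge-C$, this gives the first claim. The second
follows from the first and from
\[
\int_{\{u_\nu<1\}}|\partial u_\nu|_\nu^2\,\omega_\nu^N
=\int(1-u_\nu)_+\Delta_\nu u_\nu\,\omega_\nu^N
\le C\int(1+\tr_\nu\omega)\,\omega_\nu^N,
\]
because the last integral does not depend on $\nu$.

(c) Now $u_\nu\to0$ uniformly. At the maximum point of $v_\nu$, \eqref{e-trace}
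gives $\sum(\lambda_i^{-1}-1+\log\lambda_i)\le o(1)$, so all $\lambda_i\to1$ there.
Thus $\max v_\nu\to\log N$, and $\tr_\omega\omega_\nu\le N+o(1)$ everywhere. It
follows that $\sum(\lambda_i-1-\log\lambda_i)\to0$ uniformly.
\end{proof}

Ko{\l}odziej's stability theorem \cite{Kol} has the following special case.
Suppose $\omega+\ddb\phi_\nu$ are K\"ahler metrics with volume forms
$f_\nu\omega^N$, and $\sup\phi_\nu=0$. If the $f_\nu$ are uniformly bounded and
tend to $1$ in $L^1$, then $\phi_\nu\to0$ uniformly. Since
$\int|f_\nu-1|\,\omega^N=2\int(f_\nu-1)_+\,\omega^N$, we obtain:

\begin{lma}\label{l-stability}
On a K\"ahler $C$-space with $b_2=1$, if
$\omega_0+\ddb\phi_\nu\in\cV_{1/\nu}$ and $\sup\phi_\nu=0$, then $\phi_\nu\to0$
uniformly.
\end{lma}

\section{K\"ahler $C$-spaces of classical type}\label{s-classical}

In this section $M$ is one of the spaces \eqref{e-table}, and
$\kappa_0=\kappa(\omega_0)$. Unless we say otherwise, norms, integrals and
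covariant derivatives refer to $\omega_0$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{The standard metric}\label{s-standard}

Let $\Pi_k$ be the orthogonal projection onto $\fm_k$.

\begin{lma}\label{l-spectrum}
We have $\Ric(\omega_0)=\mu\omega_0$ and $\kappa_0=\min\{\kappa_1,\kappa_2\}$. The
$\kappa_0$-eigenspace of $Q$ at $o$ contains a subspace
\begin{equation}\label{e-E}
E_o=\{\sqrt{-1}\,(x_1\Pi_1+x_2\Pi_2)\,\zeta\ :\ \zeta\in\fs\},
\end{equation}
where $x_1,x_2>0$, and $\fs$ is the Lie algebra of $L$ or of $SU(p)$, acting on
$T_o$ by the isotropy representation.
\end{lma}

\begin{proof}
Put $r=\frac12(p-\ve)$ and $q=p-2\ve$. For $D\in\End\C^p$ let
$\hat D=(D\otimes I+I\otimes D)\Pi_2$. On $\C^p\otimes\C^p$ we have
$\Pi_2Y=\frac12(Y-\ve Y^t)$. Hence, for $k=1,2$,
\begin{gather*}
\tr_k\Pi_2=rI,\qquad \tr_k\hat D=\tfrac q2D+\tfrac12(\tr D)I,\\
\Pi_2(I\otimes D)\Pi_2=\Pi_2(D\otimes I)\Pi_2=\tfrac12\hat D .
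\end{gather*}
In the list below, $B\in\End\C^m$ and $D\in\End\C^p$ are trace free, and
$B^\tau=\pm B$. The endomorphisms listed span $\End T_o$. We apply Proposition
\ref{p-curvature} to each.

\smallskip
(i) $\cR(\Pi_1)=(m+r)\Pi_1+m\Pi_2$ and $\cR(\Pi_2)=r\Pi_1+2r\Pi_2$. The identity
has eigenvalue $m+2r=\mu$, so $\Ric(\omega_0)=\mu\omega_0$. The other eigenvalue on
this plane is $r$.

(ii) $B\otimes I\in\End\fm_1$ has eigenvalue $p\mp\frac12(p+\ve)$. This is $r$ if
$B^\tau=B$. It is $\frac12(3p+\ve)=\mu-\kappa_1$ if $B^\tau=-B$, that is, if $B$
lies in the complexified Lie algebra of $L$.

(iii) $B\otimes D\in\End\fm_1$ has eigenvalue $\mp\ve/2$.

(iv) For $A\in\Hom(\fm_2,\fm_1)$ we have $\cR(A)=(\tr_2A\otimes I)\Pi_2$. So
$\cR^2=r\cR$ on this space, and by taking adjoints also on $\Hom(\fm_1,\fm_2)$.

(v) If $A\in\End\fm_2$ is orthogonal to $\Pi_2$ and to all $\hat D$, then its
partial traces vanish and $\cR(A)=0$.

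(vi) For $I\otimes D\in\End\fm_1$ and $\hat D$ we have
\[
\cR(I\otimes D)=(m-\tfrac\ve2)\,I\otimes D+\tfrac m2\hat D,\qquad
\cR(\hat D)=\tfrac q2\,I\otimes D+\tfrac q2\hat D .
\]
The characteristic polynomial is
$\theta^2-(m+\frac12(q-\ve))\theta+\frac14q(m-\ve)$, and its larger root is
$\mu-\kappa_2$. If $q>0$, the matrix has positive entries, so this root has an
eigenvector $x_1I\otimes D+x_2\hat D$ with $x_1,x_2>0$. If $q=0$, then $\hat D=0$
and the same holds with $x_1=x_2=1$.

\smallskip
The numbers $r$, $\pm\frac12$ and $0$ are less than $\frac12(3p+\ve)$. Since
$Q(A)=\mu|A|^2-\tr(\cR(A)A)$ for Hermitian $A$, the lemma follows from (ii) and
(vi).
\end{proof}

\subsection{The linearized operator}

Let $E$ be the invariant bundle of trace free Hermitian endomorphisms with fiber
\eqref{e-E}, and let $A_a$ be a local orthonormal frame of $E$. Let
$\cH\subset T$ be spanned by the images of the $A_a$. Then $\cH=T_1$ if $\fs$ acts
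trivially on $\fm_2$, as it does on the borderline spaces, and $\cH=T$ otherwise.
For a unitary frame $e_\alpha$ of $\cH$ and a tensor $\eta$ we write
\[
|\nabla_\cH\eta|^2=\sum_\alpha|\nabla_{e_\alpha}\eta|^2,\qquad
|\nabla_{\bar\cH}\eta|^2=\sum_\alpha|\nabla_{\bar e_\alpha}\eta|^2 .
\]
These agree when $\eta$ is real.

Let $\Theta\in\End(S^2T)$ be the restriction of
$\frac12\sum_a(A_a\otimes I-I\otimes A_a)^2$ to symmetric tensors. It is
$K$-invariant, and its components $\Theta^{ik}_{jl}$ are symmetric in $i,k$ and in
$j,l$. On a symmetric bilinear form $b$ on $T$ it gives
\begin{equation}\label{e-Theta}
\Theta^{ik}_{jl}\,b_{ik}\overline{b_{jl}}
=\frac12\sum_a|b(A_a\cdot,\cdot)-b(\cdot,A_a\cdot)|^2 .
\end{equation}
For real functions $\phi$ define, in a unitary frame,
\[
P\phi=\Theta^{ik}_{jl}\,\nabla_{\bar j}\nabla_{\bar l}\phi_{ik}.
\]

\begin{lma}\label{l-P}
For all real $\phi$ we have $\int P\phi=0$ and
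$\int\phi P\phi\ge c\|\nabla_\cH\partial\phi\|^2$.
\end{lma}

\begin{proof}
The divergence $\nabla_{\bar j}\Theta^{ik}_{jl}$ is an invariant section of
$\Hom(T,S^2T)$. It vanishes by Lemma \ref{l-invariant}. Integrating by parts
twice, we get
\[
\int\psi P\phi=\int\Theta^{ik}_{jl}\,\phi_{ik}\overline{\psi_{jl}}
\]
for all real $\psi$. Taking $\psi=1$ gives the first claim. For the second it is
enough to show that $b(\cH_o,\cdot)=0$ whenever \eqref{e-Theta} vanishes at $o$.

For such $b$, and for $v\in\fm_j$, $w\in\fm_k$, $\zeta\in\fs$, we have
\[
x_j\,b(\zeta v,w)=x_k\,b(v,\zeta w).
\]
Using this twice gives $x_j^2b(\zeta\zeta'v,w)=x_k^2b(v,\zeta'\zeta w)$. Hence
$x_j^2b(\zeta v,w)=-x_k^2b(v,\zeta w)$ whenever $\zeta$ is a commutator, and so for
all $\zeta$, because $\fs$ is semisimple. Comparing the two identities, we find
$x_j(x_j+x_k)\,b(\zeta v,w)=0$. The vectors $\zeta v$ span $\cH_o$.
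\end{proof}

Let $\cN$ be the space of real functions $\psi$ with $\psi_{ik}=0$, that is, with
holomorphic gradient. It is finite dimensional and $K$-invariant, and it contains
the constants. Orthogonality to $\cN$ is meant in $L^2$.

\begin{lma}\label{l-poincare}
If $\psi$ is real and $\psi\perp\cN$, then
\[
\|\partial\psi\|^2+\|\nabla_{\bar\cH}\partial\psi\|^2\le C\int\psi P\psi .
\]
\end{lma}

\begin{proof}
The invariant tensor $\sum e_\alpha\otimes\bar e_\alpha$ is divergence free by
Lemma \ref{l-invariant}. So integration by parts shows that
$\|\nabla_{\bar\cH}\partial\psi\|^2$ and $\|\nabla_\cH\partial\psi\|^2$ differ by a
curvature term, which is bounded by $C\|\partial\psi\|^2$. By Lemma \ref{l-P},
\begin{equation}\label{e-horizontal}
\|\nabla_\cH\partial\psi\|^2+\|\nabla_{\bar\cH}\partial\psi\|^2
\le C\int\psi P\psi+C\|\partial\psi\|^2 .
\end{equation}
It remains to bound $\|\partial\psi\|^2$. If this is not possible, there are
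$\psi_\nu\perp\cN$ with $\|\partial\psi_\nu\|=1$ and $\int\psi_\nu P\psi_\nu\to0$.

We use H\"ormander's estimate \cite{Hor}: if real vector fields $X_a$ and their
brackets span the tangent space at every point of an open set, then for each
compact subset there are $s>0$ and $C$ such that
$\|v\|_{H^s}\le C(\|v\|+\sum\|X_av\|)$ for all smooth $v$ supported in that subset.
By Lemma \ref{l-invariant}(b) this applies to the real and imaginary parts of the
$e_\alpha$. With \eqref{e-horizontal} and a partition of unity, it shows that
$\partial\psi_\nu$ is bounded in $H^s$. The $\psi_\nu$ have mean zero, so a
subsequence converges in $H^1$ to some $\psi\perp\cN$ with $\|\partial\psi\|=1$.

By Lemma \ref{l-P}, $\nabla_X\partial\psi=0$ as a distribution for every section
$X$ of $\cH$. The curvature has no $(2,0)$ part, so
$\nabla_{[X,X']}=[\nabla_X,\nabla_{X'}]$ for two such sections. By Lemma
\ref{l-invariant}(b), $\nabla_X\partial\psi=0$ for every section $X$ of $T$. Thus
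the gradient of $\psi$ is holomorphic, so $\psi$ is smooth and lies in $\cN$. This
is a contradiction.
\end{proof}

Let $\xi_s$ be the Killing fields given by a basis of the Lie algebra of $K$ which
is orthonormal for an invariant inner product. Let $\Omega=-\sum_s\xi_s^2$ be the
Casimir operator.

\begin{lma}\label{l-coercive}
Let $\phi$ be real and $h=\ddb\phi$.
\begin{itemize}
\item[(a)] $\Omega\phi$ is the contraction of $h$ with a fixed smooth tensor.
\item[(b)] If $\phi\perp\cN$, then
$\int(\Omega\phi)P\phi\ge c\,(\|h\|^2+\|\nabla_\cH h\|^2)$.
\end{itemize}
\end{lma}

\begin{proof}
(a) We have
$-\Omega\phi=\sum\nabla^2\phi(\xi_s,\xi_s)+\sum(\nabla_{\xi_s}\xi_s)\phi$. By Lemma
\ref{l-invariant}, the invariant vector field $\sum\nabla_{\xi_s}\xi_s$ vanishes and
the invariant tensor $\sum\xi_s\otimes\xi_s$ has type $(1,1)$.

(b) Put $\psi_s=\xi_s\phi$. Each $\xi_s$ is skew-adjoint, commutes with $P$ and
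preserves $\cN$. Hence $\psi_s\perp\cN$ and
\[
\mathcal I:=\int(\Omega\phi)P\phi=\sum_s\int\psi_sP\psi_s .
\]
The $\xi_s$ span every tangent space and the $\psi_s$ have mean zero. So Lemma
\ref{l-poincare} gives
\[
\|h\|^2\le C\sum_s\|\psi_s\|_{H^1}^2\le C\sum_s\|\partial\psi_s\|^2\le C\mathcal I .
\]
The same lemma bounds the components $(\psi_s)_{\alpha\bar l}$, where
$e_\alpha\in\cH$ and $e_l$ is arbitrary. Now
$\ddb\psi_s=\mathcal L_{\xi_s}h=\nabla_{\xi_s}h+O(|h|)$. Therefore
$\int\sum_{\alpha,k,l}|\nabla_kh_{\alpha\bar l}|^2\le C\mathcal I$. Since $h$ is
closed, $\nabla_kh_{\alpha\bar l}=\nabla_\alpha h_{k\bar l}$, and the last integral
is $\|\nabla_\cH h\|^2$.
\end{proof}

\subsection{Metrics near the standard metric}

\begin{prop}\label{p-rigid}
There are $\delta_0,c>0$ with the following property. If $\phi\perp\cN$,
$h=\ddb\phi$ and $0<\sup|h|\le\delta_0$, then
\[
\kappa(\omega_0+h)\le\kappa_0-c\,\frac{\|h\|^2+\|\nabla_\cH h\|^2}{\sup|h|}.
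\]
\end{prop}

\begin{proof}
Let $g=g_0(G\,\cdot,\cdot)$ be the metric with K\"ahler form $\omega=\omega_0+h$.
The endomorphisms $A_aG$ are Hermitian for $g$. Define a function on $M$ by
\[
\sigma=\sum_a\Big(Q_g(A_aG)-\kappa_0\tr\big(((A_aG)^\circ)^2\big)\Big).
\]
It does not depend on the frame $A_a$, and it vanishes when $h=0$. By the
definition of $\kappa$,
\begin{equation}\label{e-sigma-lower}
\sigma\ge-C\,(\kappa_0-\kappa(\omega))_+ .
\end{equation}

We claim that the part of $\sigma$ linear in $\phi$ is $-P\phi$. By \eqref{e-Q},
$\sigma$ depends on $g$ only through $R(g)_i{}^j{}_k{}^l$ and the $A_aG$. By Lemma
\ref{l-spectrum}, $A_a$ is in the kernel of the complex quadratic form
$Q_{g_0}(A)-\kappa_0\tr((A^\circ)^2)$ on $\End T$. So the variation of $A_aG$
contributes nothing to first order. By Lemma \ref{l-variation}, the variation of
the curvature contributes $-P\phi$, plus the derivative of $\phi$ along an
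invariant vector field. That field is zero by Lemma \ref{l-invariant}, which
proves the claim.

Next we estimate the remainder. Raising indices with $g_0$, put
\[
W(h)^{i\bar jk}{}_l=\sum_a\Big((A_aGA_a)^{i\bar j}\,\delta^k_l
-(A_a)^{i\bar j}(A_aG)^k_l\Big).
\]
Then $\sum_aQ_g(A_aG)=W(h)^{i\bar jk}{}_l\,R(g)_{i\bar jk}{}^l$. The tensor $W(h)$ is
affine in $h$. Moreover it is a section of $\cH\otimes\bar\cH\otimes\End T$ for
every $h$, because each $A_a$ is Hermitian with image in $\cH$. Insert
\eqref{e-difference} and subtract the linear part. We obtain
\begin{equation}\label{e-remainder}
\begin{split}
\sigma+P\phi=O(|h|^2)
&-(W(h)-W(0))^{i\bar jk}{}_l\,
\nabla_{\bar j}\big(g^{l\bar s}\nabla_ih_{k\bar s}\big)\\
&-W(0)^{i\bar jk}{}_l\,
\nabla_{\bar j}\big((g^{l\bar s}-g_0^{l\bar s})\nabla_ih_{k\bar s}\big).
\end{split}
\end{equation}
A section of $\cH\otimes\bar\cH\otimes\End T$ can be written as
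$\sum B_\alpha\otimes\bar e_\alpha$ with $B_\alpha\in\cH\otimes\End T$. Its
divergence in the barred index is
\[
\sum_\alpha\big(\nabla_{\bar e_\alpha}B_\alpha
+(\operatorname{div}\bar e_\alpha)B_\alpha\big).
\]
This contains derivatives of $B_\alpha$ only along $\bar\cH$. It is again a section
of $\cH\otimes\End T$, since $\cH$ is holomorphic. Now multiply
\eqref{e-remainder} by a real function $f$ and integrate by parts in $\bar j$. By
what we have just said, $f$ and $h$ are then differentiated only along $\cH$ and
$\bar\cH$, and we get
\begin{equation}\label{e-error}
\begin{split}
\Big|\int f(\sigma+P\phi)\Big|\le{}&C\int|f|\,(|h|^2+|\nabla_\cH h|^2)\\
&+C\int|\nabla_\cH f|\,|h|\,|\nabla_\cH h| .
\end{split}
\end{equation}

Let $d=\sup|h|$. By Lemma \ref{l-coercive}(a) there is a fixed $C_0$ such that
$f=C_0d+\Omega\phi$ satisfies
\[
0\le f\le2C_0d,\qquad |\nabla_\cH f|\le C(|h|+|\nabla_\cH h|).
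\]
Since $\int P\phi=0$, Lemma \ref{l-coercive}(b) and \eqref{e-error} give
\[
\int f\sigma\le-(c-Cd)\,(\|h\|^2+\|\nabla_\cH h\|^2).
\]
By \eqref{e-sigma-lower}, the left side is at least
$-Cd\,(\kappa_0-\kappa(\omega))_+$. The proposition follows when $\delta_0$ is
small.
\end{proof}

The condition $\phi\perp\cN$ can be arranged by an automorphism.

\begin{lma}\label{l-gauge}
Suppose $\omega_\nu\in[\omega_0]$ and $\omega_\nu\to\omega_0$ uniformly. For large
$\nu$ there are holomorphic automorphisms $\gamma_\nu$ such that
$\gamma_\nu^*\omega_\nu=\omega_0+\ddb\phi_\nu$ with $\phi_\nu\perp\cN$, and
$\gamma_\nu^*\omega_\nu\to\omega_0$ uniformly.
\end{lma}

\begin{proof}
Let $\cN_0\subset\cN$ consist of the functions with mean zero. For $\psi\in\cN_0$
we have $0=\nabla_{\bar k}\psi_{ik}=\nabla_i(\Delta\psi+\mu\psi)$, so
$\Delta\psi=-\mu\psi$. Let $\gamma_\psi$ be the time one flow of the gradient of
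$\psi$. For $\omega\in[\omega_0]$ define a continuous map
$\Xi_\omega:\cN_0\to\cN_0^*$ by
\[
\Xi_\omega(\psi)(\psi')=\int_M\psi'\,\gamma_\psi^*\omega\wedge\omega_0^{N-1}.
\]
If $\gamma_\psi^*\omega=\omega_0+\ddb\phi$ with $\phi$ of mean zero, this integral
equals $-\frac\mu N\int\psi'\phi\,\omega_0^N$. So $\Xi_\omega(\psi)=0$ means that
$\phi\perp\cN$.

The map $\Xi_{\omega_0}$ vanishes at $0$. Its differential there is invertible,
because $\mathcal L_{\nabla\psi}\omega_0$ is a fixed nonzero multiple of
$\ddb\psi$. The maps $\Xi_{\omega_\nu}$ converge to $\Xi_{\omega_0}$ uniformly near
$0$. By degree theory they have zeros $\psi_\nu\to0$, and we take
$\gamma_\nu=\gamma_{\psi_\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-classical}]
The value of $\kappa_0$ is given by Lemma \ref{l-spectrum}, and clearly
$\kappa(\gamma^*\omega_0)=\kappa_0$. If no $\delta$ works, there are
$\omega_\nu\in\cV_{1/\nu}$ with $\kappa(\omega_\nu)\ge\kappa_0$, none of which is a
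pullback of $\omega_0$. By Lemmas \ref{l-stability} and \ref{l-estimates}(c),
$\omega_\nu\to\omega_0$ uniformly. By Lemma \ref{l-gauge} and Proposition
\ref{p-rigid}, $\gamma_\nu^*\omega_\nu=\omega_0$ for large $\nu$. This is a
contradiction.
\end{proof}

\subsection{Metrics far from the standard metric}

\begin{proof}[Proof of Theorem \ref{t-global}]
(i) The hyperplanes in a fixed isotropic $(p+1)$-plane form a submanifold
$M_1\cong\mathbb{CP}^p$, which is linear in the Pl\"ucker embedding. Let $\pi$ be
the $\omega$-orthogonal projection onto its tangent space. Let $\rho$ be the
curvature form of the determinant of its normal bundle, for the metric induced by
$\omega$. By adjunction, $\rho$ is cohomologous on $M_1$ to
$(\mu-p-1)\omega=(m-1-\ve)\omega$. Curvature increases in holomorphic quotient
bundles. So in an adapted $\omega$-unitary frame,
\[
\frac{p(N-p)}N\,\kappa(\omega)\le Q_\omega(\pi)
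=\sum_{i\le p<k}R_{i\bar ik\bar k}\le\tr_{\omega|_{M_1}}\rho .
\]
The mean of the right side with respect to $\omega^p$ is $p(m-1-\ve)$.

(ii) The subgroup $K'$ in question acts on $V'=\C^p\oplus\C^2\oplus\C^p\subset V$
and fixes the orthogonal complement pointwise. It is transitive on the complex
submanifold $M'$ of isotropic $p$-planes in $V'$, and it contains $U(p)$. The
center of $U(p)$ has weight $1$ on $T_o/T_oM'$ and weights at least $2$ on
$S^2T_oM'$. So the second fundamental form of $M'$ vanishes for every
$K'$-invariant K\"ahler metric.

Two cohomologous $K'$-invariant real $(1,1)$ forms on $M'$ are equal, since they
differ by $\ddb$ of an invariant function. Hence $\omega$ and $\Ric(\omega)$
restrict on $M'$ to $\omega_0$ and $\mu\omega_0$. Take a nonzero Hermitian
$B\in\End\C^2$ with $B^\tau=-B$. Let $A$ equal $B\otimes I$ on $\C^2\otimes\C^p$,
and zero on $\fm_2$ and on the $\omega$-normal space of $M'$. By the Gauss
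equation, $Q_\omega(A)$ is determined by the restrictions of $\omega$ and
$\Ric(\omega)$ to $M'$. So it has the same value as for $\omega_0$. This value is
$\kappa_1|A|^2$, by case (ii) in the proof of Lemma \ref{l-spectrum}.
\end{proof}

\section{K\"ahler $C$-spaces of exceptional type}\label{s-exceptional}

No exceptional space is borderline, so for these spaces Theorem \ref{t-limit} is
all we need. We prove it by passing to the limit in the Bochner formula.

Let $\omega$, $\omega_\nu$ and $u_\nu$ be as in Lemma \ref{l-estimates}. Quantities
without the subscript $\nu$ now refer to $\omega$. We write $k_\nu\rightsquigarrow k$
if $k_\nu$ and $k$ are smooth real functions, the $k_\nu$ are uniformly bounded, and
$k_\nu\to k$ in measure. Let $\Lambda_\nu$ be the positive self-adjoint
endomorphism of the bundle of real $(1,1)$ forms defined by
\[
|\Lambda_\nu\beta|^2\,\omega^N=|\beta|_\nu^2\,\omega_\nu^N .
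\]
By Lemma \ref{l-estimates}, $\Lambda_\nu\to I$ in measure, and $\Lambda_\nu$ and
$\Lambda_\nu^{-1}$ are uniformly bounded on $\{u_\nu\le1\}$.

\begin{lma}\label{l-resolvent}
Let $t>0$ and $k_\nu\rightsquigarrow k$. Put $w_\nu=(1-t\Delta_\nu)^{-1}k_\nu$ and
$w=(1-t\Delta)^{-1}k$. Then:
\begin{itemize}
\item[(a)] $w_\nu\rightsquigarrow w$ and $\Delta_\nu w_\nu\rightsquigarrow\Delta w$.
\item[(b)] $\Lambda_\nu(\ddb w_\nu)\to\ddb w$ in $L^2$.
\end{itemize}
\end{lma}

\begin{proof}
(a) By the maximum principle, $|w_\nu|\le\sup|k_\nu|$. We have
\[
(1-t\Delta_\nu)(w_\nu-w)=k_\nu-k+t(\Delta_\nu-\Delta)w .
\]
The right side tends to $0$ in $L^1(\omega_\nu^N)$, because $\omega_\nu^{N-1}$ and
$\omega_\nu^N$ converge in $L^1$. Multiplying by the bounded function $w_\nu-w$ and
integrating, we get
\begin{equation}\label{e-energy}
\int\big(|w_\nu-w|^2+t\,|\partial(w_\nu-w)|_\nu^2\big)\,\omega_\nu^N\to0 .
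\end{equation}
Since $\omega_\nu^N\ge c\,\omega^N$, it follows that $w_\nu\rightsquigarrow w$. Then
$\Delta_\nu w_\nu=(w_\nu-k_\nu)/t\rightsquigarrow\Delta w$.

(b) Put $\beta_\nu=\ddb w_\nu$ and $\beta=\ddb w$. By Stokes' theorem
$\int\beta_\nu^2\wedge\omega_\nu^{N-2}=0$, and likewise for $\beta$. Hence
\begin{equation}\label{e-norms}
\|\Lambda_\nu\beta_\nu\|^2=\int(\Delta_\nu w_\nu)^2\,\omega_\nu^N
\to\int(\Delta w)^2\,\omega^N=\|\beta\|^2 .
\end{equation}
So it is enough to show that
$\langle\Lambda_\nu\beta_\nu,\beta\rangle_{L^2}\to\|\beta\|^2$.

Let $\chi_\nu=\chi(u_\nu)$, where $\chi$ is a fixed smooth function equal to $1$ on
$(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. By Lemma \ref{l-estimates},
$\chi_\nu\rightsquigarrow1$ and $\|\partial\chi_\nu\|\le C$. With $L^2$ inner
products,
\begin{align*}
\langle\Lambda_\nu\beta_\nu,\beta\rangle
={}&\langle\Lambda_\nu\beta_\nu,(1-\chi_\nu)\beta\rangle
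+\langle\Lambda_\nu\beta_\nu,\chi_\nu(I-\Lambda_\nu^{-1})\beta\rangle\\
&+\langle\beta_\nu-\beta,\chi_\nu\beta\rangle+\langle\beta,\chi_\nu\beta\rangle .
\end{align*}
The first two terms tend to $0$ by \eqref{e-norms} and bounded convergence. The
last tends to $\|\beta\|^2$. After one integration by parts, the third is at most
\[
C(1+\|\partial\chi_\nu\|)
\Big(\int_{\{u_\nu\le1\}}|\partial(w_\nu-w)|^2\,\omega^N\Big)^{1/2}
\]
in absolute value. This tends to $0$ by \eqref{e-energy} and Lemma
\ref{l-estimates}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-limit}]
Passing to subsequences, it is enough to show that $\kappa(\omega)\ge\kappa$ if
$\kappa(\omega_\nu)\ge\kappa$ for all $\nu$. We identify real $(1,1)$ forms with
Hermitian endomorphisms. For $\beta=\ddb\psi$ the Bochner formula reads
\[
\tfrac12\Delta|\beta|^2=|\nabla^{1,0}\beta|^2
+\langle\beta,\ddb\Delta\psi\rangle+Q(\beta).
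\]
So for every smooth function $f$,
\begin{equation}\label{e-bochner}
\begin{split}
&\int f\Big(|\nabla^{1,0}\beta|^2+Q(\beta)-\kappa|\beta^\circ|^2\Big)\omega^N\\
&\quad=\int\Big((\tfrac12\Delta f-\kappa f)|\beta|^2
-f\langle\beta,\ddb\Delta\psi\rangle
+\tfrac\kappa Nf(\Delta\psi)^2\Big)\omega^N .
\end{split}
\end{equation}

Fix smooth real functions $\psi$ and $k\ge0$, and fix $t>0$. Put
$w=(1-\Delta)\psi$ and $f=(1-t\Delta)^{-1}k$, and define
\begin{gather*}
w_\nu=(1-\Delta_\nu)^{-1}(1-\Delta)w,\qquad \psi_\nu=(1-\Delta_\nu)^{-1}w_\nu,\\
f_\nu=(1-t\Delta_\nu)^{-1}k .
\end{gather*}
Lemma \ref{l-resolvent} applies to $w_\nu$, then to $\psi_\nu$, and also to $f_\nu$.
The limits are $w$, $\psi$ and $f$. Note that $\Delta_\nu\psi_\nu=\psi_\nu-w_\nu$.

Now write \eqref{e-bochner} for $\omega_\nu$, $\psi_\nu$ and $f_\nu$. The left side
is nonnegative, since $f_\nu\ge0$ by the maximum principle. Each term on the right
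is the product of a volume form which converges in $L^1$ and a uniformly bounded
function which converges in measure. So the right side converges to that of
\eqref{e-bochner} for $\omega$, $\psi$ and $f$, which is therefore nonnegative.

As $t\to0$, $f\to k$ uniformly. Since $k\ge0$ is arbitrary, we conclude that
\[
|\nabla^{1,0}\beta|^2+Q(\beta)\ge\kappa|\beta^\circ|^2
\]
everywhere, for every $\psi$. Given a point and a Hermitian matrix $(A_{i\bar j})$,
choose $\psi=\sum A_{i\bar j}z^i\bar z^j$ in holomorphic normal coordinates near
that point. Then $\beta=A$ and $\nabla\beta=0$ at the point, so
$Q(A)\ge\kappa|A^\circ|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
All the spaces in question have $N\ge3$. If $\kappa(\omega_0)>0$ there is nothing
to prove, since $\omega_0\in\cV_\delta$. If $\kappa(\omega_0)=0$, then $M$ is
classical by \cite[Theorem 1.2]{CT}, and (i) and (ii) follow from Theorem
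\ref{t-classical}. If $\kappa(\omega_0)<0$, then Theorem \ref{t-limit} gives (iii)
for some $\delta$. By Lemma \ref{l-stability}, (i) follows after decreasing
$\delta$.
\end{proof}

\end{document}
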